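# All-Pairs Mincut Sensitivity in Near-Linear Space: A Primary Minimum Cut Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an undirected multigraph with $n$ vertices and $m$ edges in which one edge may be deleted or inserted. An all-pairs mincut sensitivity oracle is given two vertices $s,t$ and the change, and reports the new value of the minimum cut between $s$ and $t$. The known oracles either use $O(n^2)$ space, or use $O(m)$ space with a query time at least linear in $n$. Near-linear space has been achieved when one of the two vertices is fixed in advance. In this paper we settle the all-pairs problem up to logarithmic factors. We construct, deterministically and in polynomial time, an oracle of $O(n\log n)$ words that answers every query in $O(\log^2 n)$ time. The space is within a factor $O(\log n)$ of optimal. One change is the limit for such a result, since two deletions require $\Omega(n^2)$ bits.

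**Index Terms.** Minimum cut, primary minimum cut, sensitivity oracle, Gomory–Hu tree, fault tolerance, graph theory.

## I. Introduction

In 1956, Ford and Fulkerson [1] proved that the maximum flow between two vertices equals the value of a minimum cut between them. In 1961, Gomory and Hu [2] showed that in an undirected graph these values, for all pairs of vertices, are encoded by a single weighted tree. The tree records only one minimum cut for each pair. The effect of deleting or inserting an edge, however, depends on all the minimum cuts of the pair.

In 1980, Picard and Queyranne [3] described all the minimum cuts of one pair by a partial order. For a fixed pair, this gives an oracle of size $O(n)$ for one change. In 1994, Dinitz and Vainshtein [4] introduced the connectivity carcass, which describes all the minimum cuts that split a given set of terminals.

For all pairs, Baswana, Gupta and Knollmann [5] gave an oracle of size $O(n^2)$ for one insertion. Baswana and Pandey [6] treated both deletion and insertion, with two oracles. The first has size $O(n^2)$ and constant query time. The second has size $O(m)$ and query time $O(\min\{m,n\lambda\})$, where $\lambda$ is the value of the queried cut. On dense graphs both have quadratic size.

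When one vertex of the pair is a fixed source, $O(n)$ space suffices for insertions [5]. Recently, Bhanja, Parter and Petruschka [7] asked how much information is needed to describe the effect of one edge failure on all minimum cuts. They settled the single-source case with an oracle of size $O(n)$ that lists the affected vertices in $O(n)$ time. For all pairs, to our knowledge, no oracle with subquadratic space and sublinear query time has been known.

Our approach has a parallel in secure network coding. Guang and Yeung [8] reduced a large collection of wiretap sets by ordering edge sets under domination and keeping one representative of each maximal equivalence class, namely its *primary minimum cut*. We use their terms for two similar steps. A primary minimum cut replaces an edge deep inside a part of the graph by a set of edges on the boundary of that part. Domination then shows that this set is equivalent to two of its edges.

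Moving a query to the boundary of a contracted set is an idea of Baswana and Pandey [6]. In their compact oracle the boundary set is handled explicitly and may be large. Recursion on contracted graphs goes back to [2], and balanced versions of it are standard; see, e.g., [9]. The new ingredients here are the reduction to two edges and a balanced decomposition that respects all minimum cuts of all pairs. The contributions and the organization of the paper are as follows.

- Section II defines the problem and reduces it to two kinds of tests.
- Section III states the main theorem, develops domination and the decomposition, and describes the $O(n\log n)$ words that are stored. It also gives the lower bounds.
- Section IV shows how to pass a test down the decomposition, and obtains the query time $O(\log^2 n)$.
- Section V concludes with the questions that remain.

Three proofs are placed in the appendices. No result is assumed beyond the computation of a minimum cut in polynomial time.

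## II. Preliminaries

Let $G=(V,E)$ be an undirected multigraph with $n$ vertices. Parallel edges are represented by integer capacities, and a machine word holds a vertex name or a number of edges.

For $X\subseteq V$, write $\bar X=V\setminus X$. For disjoint $X$ and $Y$, let $d(X,Y)$ be the number of edges between them, and let $d(X)=d(X,\bar X)$. An *$(s,t)$-cut* is a set $C$ with $s\in C$ and $t\notin C$. It is *minimum* if its value $d(C)$ is the least possible, denoted by $\lambda(s,t)$. Cuts between disjoint vertex sets are defined in the same way.

Counting edges gives the standard identities

$$d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+2d(X\setminus Y,\,Y\setminus X), \tag{1}$$

$$d(X)+d(Y)=d(X\setminus Y)+d(Y\setminus X)+2d(X\cap Y,\,\overline{X\cup Y}). \tag{2}$$

By (1), if $C$ and $C'$ are minimum $(s,t)$-cuts, then so are $C\cap C'$ and $C\cup C'$, and no edge joins $C\setminus C'$ to $C'\setminus C$. The same holds for cuts between vertex sets. In particular there is a smallest minimum $(s,t)$-cut. Following [8], we call it *primary*, and we denote it by $P(s,t)$.

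A *query* consists of distinct vertices $s,t$, together with either an edge $xy$ of $G$ to be deleted or two vertices $x,y$ to be joined by a new edge. The answer is the value of $\lambda(s,t)$ after the change.

We assume that $G$ is connected. Otherwise we store the component of each vertex and treat the components separately. Unless $s,t,x,y$ lie in one component, the value changes only when a new edge joins the component of $s$ to a different component containing $t$, and it then becomes $1$.

**Proposition 1 (see [3], [6]).** *Deleting $xy$ lowers $\lambda(s,t)$ by one if and only if some minimum $(s,t)$-cut contains exactly one of $x,y$. Inserting $xy$ raises $\lambda(s,t)$ by one if and only if one of $x,y$ lies in $P(s,t)$ and the other lies in $P(t,s)$. In all other cases the value is unchanged.*

*Proof.* The value of any cut changes by at most one, which gives the statement on deletion. An insertion raises the value exactly when every minimum cut contains exactly one of $x,y$. All the minimum cuts then contain the same one, since otherwise the intersection of two of them would contain neither. ∎

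**Definition 1 (Tests).** Let $Z$ be a nonempty set of neighbors of a vertex $b$. The *edge test* $(s,t;b,Z)$ passes if some minimum $(s,t)$-cut contains $Z$ and avoids $b$. Such a cut is a *witness*. The *vertex test* $(s,t;x)$ passes if some minimum $(s,t)$-cut contains $x$.

A deletion is decided by the two edge tests $(s,t;x,\{y\})$ and $(s,t;y,\{x\})$. An insertion is decided by four vertex tests, because $x\in P(s,t)$ exactly when $(t,s;x)$ fails.

## III. Required Space for Mincut Sensitivity

Our main result is the following.

**Theorem 2.** *For every undirected multigraph on $n$ vertices, one can construct in deterministic polynomial time an oracle of $O(n\log n)$ words that answers every query in $O(\log^2 n)$ time.*

This section constructs the oracle, and Section IV completes the proof. Throughout, $H$ is a connected multigraph. In the application it is obtained from $G$ by contractions.

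We first show that the set $Z$ in an edge test never needs more than two elements.

**Definition 2 (Domination).** Let $Z$ and $Z'$ be nonempty sets of neighbors of $b$. We say that $Z'$ *dominates* $Z$ if, for all $s$ and $t$, the test $(s,t;b,Z)$ passes whenever $(s,t;b,Z')$ does. Two sets that dominate each other are *equivalent*.

**Theorem 3.** *The neighbors of any vertex $b$ can be ordered, in polynomial time, so that every nonempty set $Z$ of neighbors is equivalent to the set $\mathrm{ends}(Z)$ of its first and last elements.*

To prove this we need a lemma. Let $N_b(s,t)$ be the set of neighbors of $b$ in the largest minimum $(s,t)$-cut that avoids $b$. If no minimum $(s,t)$-cut avoids $b$, let it be empty.

**Lemma 4.** *For fixed $b$, any two of the sets $N_b(s,t)$ are disjoint or nested.*

*Proof.* See Appendix A. ∎

*Proof of Theorem 3.* By Lemma 4, the neighbors of $b$ can be listed so that every $N_b(s,t)$ is an interval. The test $(s,t;b,Z)$ passes exactly when $Z\subseteq N_b(s,t)$. An interval contains $Z$ exactly when it contains $\mathrm{ends}(Z)$. ∎

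Next we describe how a minimum cut can reach into a set that is to be contracted.

**Definition 3 (Anchored and Loose Sets).** A proper subset $B$ of $V(H)$ is *anchored* at $u\in B$ if $d(B')\ge d(B)$ whenever $u\in B'\subseteq B$. A set $D\subseteq B\setminus\{u\}$ is then *loose* if $d(B\setminus D)=d(B)$.

Singletons are anchored. A minimum $(u,w)$-cut is anchored at $u$, and its complement is anchored at $w$.

**Lemma 5.** *Let $B$ be anchored at $u$, let $X\subseteq\bar B$, and let $D\subseteq B\setminus\{u\}$. Then $d(X\cup D)\ge d(X)$. Equality holds if and only if $D$ is loose and every neighbor of $D$ outside $B$ lies in $X$.*

*Proof.* We have $d(B\setminus D)-d(B)=d(D,B\setminus D)-d(D,\bar B)$. Hence

$$d(X\cup D)-d(X)=\big[d(B\setminus D)-d(B)\big]+2d(D,\bar B\setminus X),$$

and both terms on the right are nonnegative. ∎

Thus $d(Y\setminus B)\le d(Y)$ for every set $Y$ with $u\notin Y$. By taking complements, $d(Y\cup B)\le d(Y)$ if $u\in Y$. We call this replacement *rounding $Y$ at $B$*. It never increases the value.

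The sets $B\setminus D$ with $D$ loose are the minimum cuts between $u$ and $\bar B$. So loose sets are closed under union and intersection.

**Definition 4.** If $x\in B$ lies in a loose set, let $D(x)$ be the smallest one, let $h(x)=|D(x)|$, and let $\Gamma(x)$ be the set of neighbors of $D(x)$ outside $B$. Otherwise put $h(x)=\infty$ and leave $D(x)$ and $\Gamma(x)$ undefined.

In other words, $\bar B\cup D(x)$ is the primary minimum cut between $\bar B\cup\{x\}$ and $u$. The set $\Gamma(x)$ is nonempty, because $0<d(D(x))=2d(D(x),\bar B)$.

We cannot afford to store the sets $D(x)$. For adjacent vertices their sizes are enough.

**Lemma 6.** *Let $x,y\in B$ be adjacent. Then $h(x)<h(y)$ if and only if $D(x)$ is defined and $y\notin D(x)$.*

*Proof.* If $y\in D(x)$, then $D(y)\subseteq D(x)$, so $h(y)\le h(x)$. Suppose that $D(x)$ is defined and $y\notin D(x)$. If $h(y)=\infty$ we are done. Otherwise, no edge joins $D(x)\setminus D(y)$ to $D(y)\setminus D(x)$, by (1) applied to $B\setminus D(x)$ and $B\setminus D(y)$. Hence $x\in D(y)$, and so $D(x)\subsetneq D(y)$. ∎

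**Example 1.** In the cycle $v_1v_2\cdots v_n$, the arc $B=\{v_1,\dots,v_r\}$ with $r<n$ is anchored at any of its vertices $v_q$. For $i<q$ we have $D(v_i)=\{v_1,\dots,v_i\}$ and $\Gamma(v_i)=\{v_n\}$. A minimum cut that contains $v_n$ and avoids $B$ can therefore absorb $D(v_i)$ at no cost.

We now partition $V(H)$ into anchored sets, called *pieces*. Given such a partition, a *candidate* is a union of pieces $A$ such that:

- each of $A$ and $\bar A$ contains at least two pieces;
- $A$ is a minimum $(x,y)$-cut for some vertices $x,y$.

A candidate is also a minimum $(u,w)$-cut, where $u$ and $w$ are the anchors of the pieces containing $x$ and $y$. Indeed, rounding any $(u,w)$-cut at all the pieces gives an $(x,y)$-cut.

> **Algorithm 1: Partition of a graph $H$ with $N\ge 8$ vertices**
>
> 1. Start with the partition into singletons.
> 2. If there is no candidate, output the current partition.
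> 3. Choose a candidate $A$ of least value, with $|A|\le N/2$. Let $u\in A$ and $w\notin A$ be anchors for which $A$ is a minimum $(u,w)$-cut.
> 4. If $|A|\ge N/4$, output $\{A,\bar A\}$ with anchors $u$ and $w$.
> 5. Otherwise merge the pieces in $A$ into one piece with anchor $u$, and go to Step 2.

Step 3 takes polynomial time. For every four distinct pieces, compute the cheapest union of pieces that contains the first two and avoids the last two. Then compare its value with the connectivity between the anchors of the first and third pieces.

Write the output as $B_1,\dots,B_p$, with anchors $u_1,\dots,u_p$ and $d(B_1)\ge\dots\ge d(B_p)$. The following facts are immediate.

- Either $p=2$, or $p\ge5$ and the output has no candidate. In both cases every piece has at most $3N/4$ vertices.
- Every piece $B_r$ with more than one vertex is a minimum $(u_r,w_r)$-cut for some vertex $w_r$.
- Each $u_r$ was the anchor of its piece at every earlier stage.

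Merging in order of value keeps cheap cuts from straddling expensive pieces.

**Lemma 7.** *Let $t\in B_r$ and $s\notin B_r$, with $\lambda(s,t)<d(B_r)$. If $F$ is a $(t,u_r)$-cut with $d(F)\le\lambda(s,t)$, then $F$ contains none of $s,u_1,\dots,u_p$.*

*Proof.* See Appendix B. ∎

Fix distinct vertices $s\in B_i$ and $t\in B_j$. The pair is *split* if $i\ne j$. For a split pair, we call $B_i$ or $B_j$ *tight* if its value equals $\lambda(s,t)$. No other piece is tight, and no piece is tight for a pair that is not split.

The *working partition* of the pair is the output partition, with one exception. If $p\ge5$ and $i=j\le2$, it is $\{B_i,\bar B_i\}$, with anchors $u_i$ and $w_i$. So $H$ has at most three working partitions. Loose sets and the quantities $D$, $h$, $\Gamma$ always refer to the pieces and anchors of the working partition.

The next theorem says that every minimum cut is a cut inside one piece, with loose sets attached to it.

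**Theorem 8.** *For every minimum $(s,t)$-cut $C$, there are $Y\in\{C,\bar C\}$ and $\ell\in\{i,j\}$ such that $X=Y\cap B_\ell$ contains exactly one of $s,t$ and has $d(X)=\lambda(s,t)$. Moreover, for every other piece $B$ of the working partition:*

1. *every neighbor of $Y\cap B$ outside $B$ lies in $X$;*
2. *$Y\cap B$ is loose, unless $B$ is tight.*

*Proof.* See Appendix C. ∎

For each output piece $B_\ell$, the *child* $H_\ell$ is obtained from $H$ by contracting $\bar B_\ell$ to a vertex $\beta_\ell$. We use the same letter for a vertex and its image in a child. A cut of $H_\ell$ *lifts* to a cut of $H$ with the same value.

The child $H_\ell$ is *active* for $(s,t)$ if $\ell\in\{i,j\}$ and $\lambda_{H_\ell}(s,t)=\lambda_H(s,t)$. The minimum $(s,t)$-cuts of an active child lift to minimum cuts of $H$. In Theorem 8, the set $X$ shows that $H_\ell$ is active.

For $x\in B_\ell$, let $\mu(x)=\lambda_{H_\ell}(x,\beta_\ell)$. Theorem 8 gives the following.

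**Corollary 9.** *If the pair is not split, then $H_i$ is active. If it is split, then $\lambda_H(s,t)=\min\{\mu(s),\mu(t)\}$, and the active children are those that attain the minimum.* ∎

**Example 2.** On a cycle, Algorithm 1 ends with two arcs. On a complete graph there is no candidate, and the output consists of singletons. So a balanced minimum cut need not exist, and both outcomes of the algorithm are needed.

We now describe the oracle. Start with $G$, apply Algorithm 1, and recurse on the children. A graph with at most seven vertices is a *leaf* and is stored in full.

For every other graph $H$ in the recursion, order the neighbors of $\beta_\ell$ in each child $H_\ell$ by Theorem 3. Store the following.

- For each output piece $B_\ell$: its value and a pointer to its child.
- For each vertex $x\in B_\ell$: the index $\ell$, a pointer to its copy in $H_\ell$, the value $\mu(x)$, and its rank in the order if it is a neighbor of $\beta_\ell$.
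- For each working partition and each vertex $x$: the value $h(x)$. If $\Gamma(x)$ is defined and lies in a single output piece $B_\ell$, store also $\ell$ and $\mathrm{ends}(\Gamma(x))$, taken in the order of $H_\ell$.

The edges of $H$ are not stored.

**Proposition 10.** *The recursion has depth $O(\log n)$. The oracle occupies $O(n\log n)$ words and is constructed in polynomial time.*

*Proof.* A child of a graph with $N\ge8$ vertices has at most $3N/4+1\le7N/8$ vertices. This bounds the depth. Also

$$\sum_{\ell=1}^{p}\big(|V(H_\ell)|-2\big)=N-p\le N-2 .$$

So the sum of $|V(H)|-2$ over the graphs at any depth is at most $n-2$. The non-leaf graphs at that depth therefore have at most $4n/3$ vertices in total. Each of them takes $O(N)$ words, including its leaf children. All the stored quantities come from polynomially many minimum cut computations. ∎

We close this section with the limits of the result. The second bound is a counting version of the connection with directed reachability observed by Baswana, Bhanja and Pandey [10].

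**Proposition 11.** *For multigraphs with capacities at most $n$, every oracle needs $\Omega(n\log n)$ bits. An oracle for two deletions needs $\Omega(n^2)$ bits, even for a fixed pair $(s,t)$.*

*Proof.* The answers determine the capacities of a path, and there are $n^{n-1}$ choices for these. This gives the first bound.

For the second, take a simple bipartite graph $J$ with sides $L$ and $R$ of size $\lfloor(n-2)/2\rfloor$. For $x\in L$, add $\deg_J(x)+1$ edges $sx$ and one edge $xt$. For $y\in R$, add one edge $sy$ and $\deg_J(y)+1$ edges $yt$. Direct all the edges according to the order $s,L,R,t$. This is a flow that saturates every edge, so the minimum cuts are the $(s,t)$-cuts that no edge enters.

Deleting one edge $sx$ and one edge $yt$ lowers $\lambda(s,t)$ by two exactly when some minimum cut contains $y$ and avoids $x$. This happens exactly when $xy\notin J$. So the oracle and the original value of $\lambda(s,t)$ determine $J$. ∎

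## IV. Efficient Algorithm for Answering Queries

### A. Reduction to the Children

Let $H$ be a non-leaf graph of the recursion, and keep the notation $s\in B_i$, $t\in B_j$. We first record a converse to Theorem 8.

**Lemma 12.** *Let $X\subseteq B_\ell$ be a minimum $(s,t)$-cut. Let $B\ne B_\ell$ be a piece of the working partition that is not tight. If $D\subseteq B$ is loose and all its neighbors outside $B$ lie in $X$, then $X\cup D$ is a minimum $(s,t)$-cut. The same holds with $s$ and $t$ exchanged.*

*Proof.* Lemma 5 gives $d(X\cup D)=\lambda(s,t)$. It remains to show that $t\notin D$. If $t\in D$, then the pair is split and $B=B_j$. Since $B_j$ is not tight, $d(B_j)>\lambda(s,t)$. Now $X\cup D$ is a $(t,u_j)$-cut of value $\lambda(s,t)$ that contains $s$. This contradicts Lemma 7. ∎

Consider an edge test $(s,t;b,Z)$, and let $B$ be the piece of the working partition that contains $b$. Define a set $Z^*\subseteq\bar B$ in two mutually exclusive cases:

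- **Case (a):** $h(z)<h(b)$ for all $z\in Z\cap B$. Put $Z^*=(Z\setminus B)\cup\bigcup_{z\in Z\cap B}\Gamma(z)$.
- **Case (b):** $Z\subseteq B$ and $h(b)<h(z)$ for all $z\in Z$. Put $Z^*=\Gamma(b)$.

Otherwise $Z^*$ is undefined. When it is defined, it is nonempty.

**Definition 5 (Home and Away Tests).** The *home test* is available if $B=B_\ell$ and $H_\ell$ is active. It is the test $(s,t;b,Z)$ in $H_\ell$, with all vertices replaced by their images.

The *away test* is available if $B$ is not tight, $Z^*$ is defined, and $Z^*\subseteq B_\ell$ for an active child $H_\ell$. It is a test in $H_\ell$, namely $(s,t;\beta_\ell,Z^*)$ in Case (a) and $(t,s;\beta_\ell,Z^*)$ in Case (b).

**Theorem 13.** *An edge test passes if and only if its home test or its away test is available and passes.*

*Proof.* We first prove the "if" part. A witness for the home test lifts to a witness in $H$.

Suppose that the away test passes. Its witness $X$ avoids $\beta_\ell$, so $X\subseteq B_\ell$, and it contains $Z^*$.

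In Case (a), let $D$ be the union of the sets $D(z)$ over $z\in Z\cap B$. By Lemma 12, $X\cup D$ is a minimum $(s,t)$-cut. It contains $Z$, and it avoids $b$ by Lemma 6.

In Case (b), Lemma 12 shows that $X\cup D(b)$ is a minimum $(t,s)$-cut. It contains $b$, and it avoids $Z$ by Lemma 6. Its complement is a witness.

For the "only if" part, let $C$ be a witness. Suppose first that $B$ is tight, so that its child is active.

- If $B=B_j$, then $C\cup\bar B_j$ is a witness for the home test.
- If $B=B_i$, then $C$ and $B_i$ are both minimum $(s,t)$-cuts. No edge joins $C\setminus B_i$ to $B_i\setminus C$, and $b\in B_i\setminus C$, so $Z\subseteq B_i$. Thus $C\cap B_i$ is a witness for the home test.

Now let $B$ be not tight, and take $Y$, $\ell$ and $X$ from Theorem 8. There are two cases.

*Case 1: $Y=C$.* We have $b\notin X$. By part 1 of Theorem 8, every $z\in Z$ therefore lies in $X$ or in $B$. If $B=B_\ell$, then $Z\subseteq X$, and $X$ is a witness for the home test.

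If $B\ne B_\ell$, then $C\cap B$ is a loose set that avoids $b$, and its neighbors outside $B$ lie in $X$. For $z\in Z\cap B$ it contains $D(z)$. So $h(z)<h(b)$ by Lemma 6, and $\Gamma(z)\subseteq X$. Hence Case (a) applies and $Z^*\subseteq X$. The set $X$ is a witness for the away test.

*Case 2: $Y=\bar C$.* Now $b\in Y$ and $Z\cap Y=\emptyset$. If $B=B_\ell$, then $\bar X$ is a witness for the home test.

If $B\ne B_\ell$, then $Y\cap B$ is a loose set containing $b$, so $\Gamma(b)\subseteq X$. Every neighbor of $b$ outside $B$ lies in $X\subseteq Y$, so $Z\subseteq B\setminus D(b)$. By Lemma 6, Case (b) applies. The set $X$ is a witness for the away test. ∎

**Theorem 14.** *Let $B$ be the piece of the working partition that contains $x$. The vertex test $(s,t;x)$ passes if and only if one of the following holds.*

1. *The test $(s,t;x)$ passes in an active child.*
2. *The piece $B$ is not tight, $\Gamma(x)$ is defined and lies in $B_\ell$ for an active child $H_\ell$, and $(s,t;\beta_\ell,\Gamma(x))$ passes in $H_\ell$.*

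*Proof.* Under condition 1, a minimum cut of the child containing $x$ lifts to $H$. Under condition 2, let $X$ be a witness. Then $X\cup D(x)$ is a minimum $(s,t)$-cut by Lemma 12.

Conversely, let $C$ be a minimum $(s,t)$-cut containing $x$. If $B$ is tight, then $C\cap B_i$ (when $B=B_i$) or $C\cup\bar B_j$ (when $B=B_j$) gives condition 1.

Otherwise apply Theorem 8.

- If $Y=\bar C$, then $x\in\bar X$, which gives condition 1.
- If $Y=C$ and $B=B_\ell$, then $x\in X$, which gives condition 1.
- If $Y=C$ and $B\ne B_\ell$, then $x$ lies in the loose set $C\cap B$. So $\Gamma(x)\subseteq X$, which gives condition 2. ∎

### B. Algorithm

Theorem 13 may produce two tests from one. Following both at every level could take polynomial time. We show that one of the two never has to branch again.

**Definition 6.** An edge test $(s,t;b,Z)$ is *rigid* if no minimum $(s,t)$-cut contains $b$.

**Lemma 15.**

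1. *If a rigid test passes and its home test is available, then the home test is rigid and passes.*
2. *If a rigid test passes and its home test is not available, then the away test is available, is rigid, and passes.*
3. *If both the home test and the away test are available and the away test passes, then the away test is rigid.*

*Proof.* 1) Minimum cuts of an active child lift, so the home test is rigid. If the away test is not available, the home test passes by Theorem 13.

Otherwise the pair is split and both $H_i$ and $H_j$ are active. So there is a minimum $(s,t)$-cut $C_0\supseteq\bar B_j$. By rigidity $b\notin C_0$, and hence $b\in B_j$. If $C$ is a witness, then $C\cup C_0$ is a witness for the home test.

2) By Theorem 13 the away test is available and passes, with a witness $X\subseteq B_\ell$. In Case (b), $\bar X$ would be a minimum $(s,t)$-cut containing $b$, contrary to rigidity. So Case (a) applies. A minimum $(s,t)$-cut of $H_\ell$ containing $\beta_\ell$ would lift to one containing $b$. Hence the away test is rigid.

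3) Two children are active, so the pair is split. Then $\beta_\ell$ is one of the two terminals of the away test. A witness avoids $\beta_\ell$, so it is the second terminal, and no cut for that pair contains it. ∎

> **Algorithm 2: Evaluation of the tests**
>
> At a leaf, each procedure answers by exhaustive search. The set $Z^*$ of an away test is always replaced by $\mathrm{ends}(Z^*)$.
>
> **Quick**(edge test)
> 1. If the home test is available, return Quick(home test).
> 2. If the away test is available, return Quick(away test).
> 3. Return "fail".
>
> **Edge**(edge test)
> 1. If both tests are available, return "pass" exactly when Edge(home test) or Quick(away test) does.
> 2. If exactly one is available, return the result of Edge on it.
> 3. Return "fail".
>
> **Vertex**$(s,t;x)$
> 1. If $x=s$, return "pass". If $x=t$, return "fail".
> 2. Call Vertex$(s,t;x)$ in each active child. If some call passes, return "pass".
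> 3. If the edge test in condition 2 of Theorem 14 is defined, return Quick$(s,t;\beta_\ell,\mathrm{ends}(\Gamma(x)))$ in $H_\ell$.
> 4. Return "fail".

*Proof of Theorem 2.* The space and the construction time are given by Proposition 10. By Corollary 9, we find $\lambda(s,t)$ in $O(\log n)$ time, by descending until the pair is split or a leaf is reached. By Proposition 1, it remains to evaluate at most four tests.

*Correctness.* Replacing a set by its ends does not change the outcome of a test, by Theorem 3. We argue by induction from the leaves.

- By Theorem 13, Quick returns "pass" only on tests that pass. By parts 1 and 2 of Lemma 15, it returns "pass" on every rigid test that passes.
- Edge is then correct by Theorem 13 and part 3 of Lemma 15.
- Vertex follows Theorem 14. When it reaches Step 3, the image of $x$ in $H_\ell$ is $\beta_\ell$, and Step 2 has shown that no minimum $(s,t)$-cut of $H_\ell$ contains $\beta_\ell$. So the test in Step 3 is rigid, and Quick evaluates it correctly.

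*Time.* Every edge test that occurs has $|Z|\le2$. The active children and the tight pieces are read from $\mu$ and the stored values of the pieces. The stored values of $h$ decide between Cases (a) and (b). The stored indices decide whether $Z^*$ lies in one piece. Finally, $\mathrm{ends}(Z^*)$ is found by comparing the ranks of at most four vertices. So each call takes constant time apart from its recursive calls.

Quick makes one recursive call, and so takes $O(\log n)$ time. Edge makes at most one call to itself and one to Quick.

Vertex makes at most one call to Quick. It also makes at most one call to itself that continues past Step 1. Indeed, if two children are active then the pair is split, and $x$ becomes a terminal in every child whose piece does not contain it.

Hence Edge and Vertex take $O(\log^2 n)$ time. ∎

## V. Conclusions

We have shown that the effect of any one edge deletion or insertion on the minimum cut values of all pairs can be stored in $O(n\log n)$ words and retrieved in $O(\log^2 n)$ time. This is a logarithmic factor more space than a Gomory–Hu tree needs for the unchanged graph. By Proposition 11, no subquadratic bound is possible for two deletions.

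Three questions remain. The first is whether $O(n)$ words suffice, as they do for a single source [5], [7]. The second is whether near-linear space is compatible with constant query time, which [6] attains with quadratic space. The third is whether the oracle can be built in almost-linear time, since our construction is only polynomial.

## Appendix A: Proof of Lemma 4

Let $C$ be the largest minimum $(s,t)$-cut avoiding $b$, and let $C'$ be the largest minimum $(s',t')$-cut avoiding $b$. Suppose that they share a neighbor of $b$. We show that they are nested.

An edge joins $C\cap C'$ to $b\notin C\cup C'$. So (2) gives

$$d(C\setminus C')+d(C'\setminus C)<d(C)+d(C'). \tag{3}$$

If $s\notin C'$ and $s'\notin C$, then $C\setminus C'$ is an $(s,t)$-cut and $C'\setminus C$ is an $(s',t')$-cut. This contradicts (3). By symmetry we may assume that $s\in C'$.

Suppose that $t'\notin C$. Then $C\cap C'$ is an $(s,t)$-cut and $C\cup C'$ is an $(s',t')$-cut. By (1) both are minimum. Since $C\cup C'$ avoids $b$, the choice of $C'$ gives $C\subseteq C'$.

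Suppose that $t'\in C$. If also $t\in C'$, then $C'\setminus C$ is a $(t,s)$-cut and $C\setminus C'$ is a $(t',s')$-cut, again contradicting (3). So $t\notin C'$. There are two cases.

- If $s'\in C$, the previous paragraph with the roles exchanged gives $C'\subseteq C$.
- If $s'\notin C$, then $C$ is a $(t',s')$-cut, so $d(C')\le d(C)$. Now $C'$ is an $(s,t)$-cut, hence a minimum one, and it avoids $b$. The choice of $C$ gives $C'\subseteq C$. ∎

## Appendix B: Proof of Lemma 7

Write $B=B_r$ and $u=u_r$. Since $t\ne u$, the piece $B$ is not a singleton. Put $w=w_r$, so that $\lambda(u,w)=d(B)>d(F)$. In particular $w\notin F$.

Assume first that $F$ is a minimum $(t,u)$-cut. When Algorithm 1 created $B$, the least value of a candidate was $d(B)$. Let $\mathcal P$ be the first partition in the run that has no candidate of value at most $d(F)$. It exists, and it refines the output.

Every piece of $\mathcal P$ with more than one vertex was created from an earlier partition, and so has value at most $d(F)$. The pieces of $\mathcal P$ containing $u$ and $w$ each separate these two vertices, so their values exceed $d(F)$. They are therefore $\{u\}$ and $\{w\}$.

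Suppose that $F$ contains a vertex $v\in\{s,u_1,\dots,u_p\}$. Then $v\ne u$, so $v\notin B$. Let $T$ and $S$ be the pieces of $\mathcal P$ containing $t$ and $v$. They are distinct.

- The piece $T$ is anchored at $t$. It is either a singleton or a $(t,u)$-cut of value at most $d(F)=\lambda(t,u)$.
- The piece $S$ is anchored at $v$. If $v$ is an output anchor, it was the anchor of its piece at every stage. If $v=s$, then $S$ is either a singleton or an $(s,t)$-cut of value at most $d(F)\le\lambda(s,t)$.

Round $F$ at all the pieces of $\mathcal P$, using $t$ and $v$ as the anchors of $T$ and $S$. The result is a union of pieces of value at most $d(F)$. It contains $T$ and $S$, and it avoids $\{u\}$ and $\{w\}$. It is thus a minimum $(t,u)$-cut and a candidate for $\mathcal P$. This contradicts the choice of $\mathcal P$, and proves the lemma when $F$ is minimum.

For general $F$, let $F_0$ be a minimum $(t,u)$-cut. Then $d(F_0)\le d(F)\le\lambda(s,t)$, and the case just proved gives $s\notin F_0$. Hence $d(F_0)\ge\lambda(s,t)\ge d(F)$. So $F$ is itself a minimum $(t,u)$-cut. ∎

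## Appendix C: Proof of Theorem 8

Write $\lambda=\lambda(s,t)$. A tight piece is a minimum cut between $s$ and $t$, so it is anchored at the terminal that it contains. In this proof we use that terminal as its anchor. The other pieces of the working partition keep their anchors.

**Claim.** *There are $Y\in\{C,\bar C\}$ and $\ell\in\{i,j\}$ such that the terminal in $Y$ lies in $B_\ell$, and $Y$ contains no anchor of a piece other than $B_\ell$.*

The claim implies the theorem, as follows. The set $X=Y\cap B_\ell$ contains exactly one terminal, so $d(X)\ge\lambda=d(Y)$. Remove the sets $Y\cap B$, for $B\ne B_\ell$, from $Y$ one at a time. By Lemma 5 the value never increases. It therefore equals $\lambda$ at every step, whatever the order of removal.

Removing a given set $Y\cap B$ last shows that $d(X\cup(Y\cap B))=d(X)$. The equality case of Lemma 5 now gives both parts of the theorem. It remains to prove the claim.

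**Case 1: The pair is split.** Let $a_i$ and $a_j$ be the anchors now in use for $B_i$ and $B_j$.

Suppose that $a_j\in C$. Then $a_j\ne t$, so $B_j$ is not tight. Thus $a_j=u_j$ and $d(B_j)>\lambda$. By Lemma 7, the $(t,u_j)$-cut $\bar C$ contains none of $s,u_1,\dots,u_p$. Take $Y=\bar C$ and $\ell=j$. The case $a_i\notin C$ is symmetric.

Otherwise $a_i\in C$ and $a_j\notin C$. Rounding $C$ at all the pieces gives a union of pieces $C^*$ that contains $B_i$ and avoids $B_j$. It is a minimum $(s,t)$-cut, and it contains the same anchors as $C$. Either $p=2$ or there is no candidate, so $C^*=B_i$ or $C^*=\bar B_j$. In the first case take $Y=C$ and $\ell=i$. In the second take $Y=\bar C$ and $\ell=j$.

**Case 2: The pair is not split.** We take $\ell=i$. If the working partition has two pieces, let $Y$ be the side that avoids the anchor of the other piece.

Otherwise $p\ge5$ and $i\ge3$. We must show that the anchors $u_r$ with $r\ne i$ all lie on one side of $C$. Suppose not. Round $C$ at every piece other than $B_i$. It remains a minimum $(s,t)$-cut, with the same anchors on each side.

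Let $q\in\{1,2\}$. Rounding a minimum $(u_i,u_q)$-cut gives a union of pieces, which cannot be a candidate. So it is $B_i$ or $\bar B_q$, and

$$\lambda(u_i,u_q)=\min\{d(B_i),d(B_q)\}=d(B_i).$$

Let $W$ be the side of the rounded cut that avoids $u_q$. The set $W\cap B_i$ contains exactly one of $s,t$, so $d(W\cap B_i)\ge d(W)$. By (1), $d(W\cup B_i)\le d(B_i)$. Hence $W\cup B_i$ is a minimum $(u_i,u_q)$-cut.

By our supposition, $W\cup B_i$ is a union of at least two pieces. It is not a candidate, so its complement is the single piece $B_q$. Thus $u_q$ is the only anchor $u_r$ with $r\ne i$ on its side of $C$.

This holds for both $q=1$ and $q=2$. It follows that $p=3$, a contradiction. ∎
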